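\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\id}{\operatorname{id}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{ga-tp}}
\newcommand{\gaS}{\operatorname{ga-S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\B}{\mathcal{B}(\K)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rest}{\restriction}
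\newcommand{\uchi}{\underline{\chi}(\K)}

\begin{document}

\title[Stability Spectra of Tame Classes]{Stability Spectra of Tame
Abstract Elementary Classes without SCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study in ZFC the cardinals in which a tame abstract elementary class
$\K$ is Galois-stable. The class is assumed to be stable and to have
amalgamation, joint embedding and no maximal models. Write $\uchi$ for the
class of regular cardinals at which splitting has local character. We prove:

\begin{theorem}\label{thm A}
For all sufficiently large $\lambda$, if $\K$ is Galois-stable in $\lambda$,
then $\uchi$ contains every regular $\theta$ for which $\lambda$ has
$\lambda^+$ almost disjoint subsets of size $\theta$. In particular
$\cf(\lambda)\in\uchi$.
\end{theorem}

The last assertion was obtained by Vasey from the singular cardinal
hypothesis. Together with a sufficient condition for stability, Theorem
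\ref{thm A} gives the first order form of the stability spectrum theorem
when types have countable character:

\begin{theorem}\label{thm B}
If $\K$ is $\aleph_0$-tame, then there is a regular cardinal $\chi$ such
that, for all sufficiently large $\lambda$, $\K$ is Galois-stable in
$\lambda$ if and only if $\lambda^{<\chi}=\lambda$.
\end{theorem}
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

A stable first order theory $T$ is stable in a cardinal
$\lambda\geq 2^{|T|}$ exactly when $\lambda^{<\kappa(T)}=\lambda$
\cite{Shc}. Homogeneous model theory has a theorem of the same shape (see
\cite{GrLe}, which builds on \cite{Sh3}). Grossberg and VanDieren
\cite{GrVa} began the search for such a theorem in tame abstract elementary
classes (AECs). They showed that stability in $\sigma$ gives stability in
every $\lambda=\lambda^\sigma$. Further upward transfers were found in
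\cite{BaKuVa} and \cite{Va1}.

The strongest result known to us is due to Vasey. Let $\uchi$ be the class
of regular $\theta$ such that, for all large stability cardinals $\nu$, every
type over the union of a $(\nu,\theta)$-limit chain does not $\nu$-split over
some member of the chain.

\begin{theorem}[Vasey {\cite[4.17, 4.22]{Va2}}]\label{vasey}
Let $\K$ be a $\sigma$-tame AEC with a monster model, stable in
$\sigma\geq\LS(\K)$. Let $\lambda$ be sufficiently large, and suppose that
$\nu^\sigma\leq\lambda$ for all $\nu<\lambda$. Then $\K$ is stable in
$\lambda$ if and only if $\cf(\lambda)\in\uchi$. Under the singular cardinal
hypothesis (SCH) this applies to all sufficiently large $\lambda$.
\end{theorem}

Vasey asks whether the spectrum can be characterized in ZFC
\cite[Question 1.1]{Va2}. When SCH fails, his theorem leaves out the
cardinals $\lambda$ with $\nu<\lambda<\nu^\sigma$. At these cardinals
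cofinality is not the right invariant, even for first order theories.

Theorem \ref{thm B} answers the question for $\aleph_0$-tame classes. Here
$\aleph_0$-tameness means that types are determined by their restrictions to
countable sets, and the L\"owenheim--Skolem number is arbitrary. Theorem
\ref{thm A} holds for every tame class, as does the sufficient condition in
Theorem \ref{upper}. The two together contain Theorem \ref{vasey}. We do not
assume continuity of non-splitting, which is a standing hypothesis in much
of the work on strictly stable classes (for instance \cite{BoVD} and
\cite{Le}).

Two things are not achieved. For $\kappa$-tame classes with $\kappa$
uncountable, we prove that our necessary and sufficient conditions agree
only in the cases listed in Theorem \ref{spectrum} and Remark
\ref{remaining}. Also, as in \cite{Va2}, we have no explicit bound on the
cardinal from which the results hold.

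The main work is in Theorem \ref{thm A}. The first order proof builds a tree
of types by means of compactness and the finite character of forking. Neither
is available here. Moreover, tameness says nothing about the type of a model
over another model, and types over a limit model of small cofinality need not
have canonical extensions. We therefore work with chains in which each step
carries its own embedding into the monster model, recording how that step is
to be placed over larger models (Section \ref{s:systems}). Such
\emph{systems} are closed under increasing unions for trivial reasons. In
purpose they resemble the towers of Shelah and Villaveces \cite{ShVi}.

Some of the tools are borrowed. The results of Section \ref{s:sat} on unions
of saturated models are variants of theorems of Boney and Vasey \cite{BoVa}
and of \cite[Section 4]{Va2}; we prove the forms we need. The independence
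notions used are versions of the coheir relation of Makkai and Shelah
\cite{MaSh} and Boney and Grossberg \cite{BoGr}. The revised power of
Section \ref{s:count} is Shelah's \cite{Sh460}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{s:background}

For the basic theory of AECs see \cite{Ba}. We fix an AEC $\K$ with
amalgamation, joint embedding and no maximal models, and work in its monster
model $\C$. A \emph{model} is a $\prec_{\K}$-submodel of $\C$. By coherence,
inclusion between models is the same as $\prec_{\K}$. Every $\K$-embedding
between models extends to an automorphism of $\C$, and the union of an
increasing chain of $\K$-embeddings is a $\K$-embedding. Chains are not
required to be strictly increasing.

We write $\bar a\equiv_X\bar b$ if some member of $\Aut(\C/X)$ sends $\bar a$
to $\bar b$, and we omit $X$ when it is empty. The Galois-type $\tp(b/X)$ is
the $\equiv_X$-class of $b$, and $\gaS(M)$ is the set of types of single
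elements over $M$. The words type, stable and saturated always have their
Galois meaning.

\begin{definition}
Let $\kappa$ be an infinite cardinal. The class $\K$ is \emph{$\kappa$-tame}
if, whenever $M$ is a model and $a\not\equiv_Mb$, there is a set
$Z\subseteq M$ with $|Z|\leq\kappa$ and $a\not\equiv_Zb$.
\end{definition}

For $\kappa\geq\LS(\K)$ this is the notion of \cite{GrVa}. We also allow
$\kappa<\LS(\K)$. Thus every $(<\aleph_0)$-tame class is $\aleph_0$-tame.

\begin{assumption}
$\K$ is $\kappa$-tame, and it is stable in a cardinal
$\sigma\geq\kappa+\LS(\K)$.
\end{assumption}

A model $N\supseteq M$ is \emph{universal over $M$} if every extension of $M$
of size $\|M\|$ embeds into $N$ over $M$. A \emph{$(\nu,\theta)$-limit model}
is the union of an increasing continuous chain
$\langle M_i\mid i<\theta\rangle$ in $\K_\nu$ with each $M_{i+1}$ universal
over $M_i$. A type $p\in\gaS(N)$ \emph{$\sigma$-splits} over
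$M\in\K_\sigma$ if there are $N_1,N_2\in\K_\sigma$ between $M$ and $N$ and
$h:N_1\cong_MN_2$ with $h(p\rest N_1)\neq p\rest N_2$.

\begin{fact}\label{facts}
Let $\nu\geq\LS(\K)$.
\begin{enumerate}
\item\label{hom} \cite[II.1.14]{Shh} Suppose $W$ is $\nu^+$-saturated,
$|X|,|Y|\leq\nu$, and $f\in\Aut(\C)$ maps $X$ into $W$. Then some
automorphism that agrees with $f$ on $X$ maps $Y$ into $W$. Also, every set
of size at most $2^\nu$ lies in a $\nu^+$-saturated model of size $2^\nu$.
\item\label{univ} \cite[2.12 and its proof]{GrVa} If
$\langle M_\alpha\mid\alpha<\nu\rangle$ is increasing in $\K_\nu$ and each
$M_{\alpha+1}$ realizes all types over $M_\alpha$, then its union is
universal over $M_0$. So if $\K$ is stable in $\nu$, every model in $\K_\nu$
has a universal extension in $\K_\nu$. By back and forth, any two
$(\nu,\theta)$-limit models are isomorphic.
\item\label{stab} \cite[6.4]{GrVa}, \cite[12.10]{Ba} $\K$ is stable in every
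$\lambda=\lambda^\sigma$.
\item\label{lc} \cite[3.3]{Sh394}, \cite[4.6]{GrVa} If $\|N\|\geq\sigma$,
every $p\in\gaS(N)$ does not $\sigma$-split over some submodel of $N$ of size
$\sigma$.
\item\label{uq} \cite[6.2]{GrVa} Let $M_0\subseteq M_1\subseteq N$, where
$M_0,M_1\in\K_\sigma$ and $M_1$ is universal over $M_0$. Two types over $N$
that agree on $M_1$ and do not $\sigma$-split over $M_0$ are equal.
\end{enumerate}
\end{fact}

Part (\ref{univ}) is usually stated for continuous chains. One reduces to
that case by replacing $M_\alpha$, at limit $\alpha$, by the union of its
predecessors.

Call a sequence $\langle\bar d_\xi\mid\xi<\alpha\rangle$ of $\kappa$-tuples
\emph{ordered} if
$\bar d_{\xi}\bar d_{\zeta}\not\equiv\bar d_{\zeta'}\bar d_{\xi'}$ whenever
$\xi<\zeta$ and $\xi'<\zeta'$.

\begin{fact}[{\cite[4.8]{Sh394}}; see {\cite[4.12]{GrVa}}]\label{op}
If there are ordered sequences of every length, then for each
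$\nu\geq\kappa+\LS(\K)$ there are more than $\nu$ types of $\kappa$-tuples
over some model of size $\nu$.
\end{fact}

In our situation the lengths of ordered sequences are therefore bounded.
Indeed, a model of size $2^\sigma$ has a universal extension of the same
size. That extension realizes all types of $\kappa$-tuples over the model,
and it contains only $2^\sigma$ such tuples.

We end the section with the combinatorial notion behind Theorem \ref{thm A}.

\begin{definition}
Let $\theta$ be regular. A cardinal $\lambda$ is \emph{$\theta$-wide} if it
has $\lambda^+$ subsets of size $\theta$ whose pairwise intersections have
size less than $\theta$.
\end{definition}

\begin{lemma}\label{wide}
Let $\theta<\lambda$ with $\theta$ regular.
\begin{enumerate}
\item If $\cf(\lambda)=\theta$, then $\lambda$ is $\theta$-wide.
\item If $\nu^{<\theta}\leq\lambda<\nu^\theta$ for some $\nu$, then $\lambda$
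is $\theta$-wide.
\item Suppose $\lambda$ is $\theta$-wide and $\mu^\theta\leq\lambda$. Given
$\lambda$ many subsets $w$ of $\lambda$, each of size at most $\mu$, there is
a strictly increasing $\eta:\theta\to\lambda$ such that every $\eta^{-1}(w)$
is bounded in $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write a given set of at most $\lambda$ functions from $\theta$ to
$\lambda$ as an increasing union $\bigcup_{i<\theta}F_i$ with
$|F_i|<\lambda$. Choosing $g(i)\notin\{f(i)\mid f\in F_i\}$ gives a function
eventually different from all of them. So there are $\lambda^+$ pairwise
eventually different functions, and we take their graphs.

(2) Take the branches of the tree ${}^{<\theta}\nu$.

(3) Each $w$ meets at most $\mu^\theta$ members of the almost disjoint family
in $\theta$ points, since these intersections are distinct. So some member
meets every $w$ in fewer than $\theta$ points. Let $\eta$ list its first
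$\theta$ elements.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Saturated and Limit Models}\label{s:sat}

We first fix the cardinals used in the rest of the paper.

Consider triples $(M_0,M_1,p)$ where $M_0,M_1\in\K_\sigma$, $M_1$ is
universal over $M_0$, and $p\in\gaS(M_1)$. An \emph{extension} of such a
triple to a model $N\supseteq M_1$ is a type over $N$ that extends $p$ and
does not $\sigma$-split over $M_0$. It is unique if it exists, by Fact
\ref{facts}(\ref{uq}). The triple is \emph{global} if it has an extension to
every $N\supseteq M_1$. Up to isomorphism the triples form a set, so the
following choice is possible.

\begin{notation}\label{mu}
Fix a cardinal $\mu=\mu^\sigma$ such that
\begin{enumerate}
\item there is no ordered sequence of length $\mu^+$, and
\item every triple that is not global fails to have an extension to some
model of size at most $\mu$.
\end{enumerate}
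Put $\tau:=2^{\mu^+}$ and $\lambda_0:=\beth_3(\tau)$. A model is \emph{rich}
if it is $\tau^+$-saturated.
\end{notation}

Since $(\mu^+)^\sigma=\mu^+$, the class is stable in both $\mu$ and $\mu^+$.

\begin{definition}
A regular cardinal $\theta$ is \emph{bad} if $\theta\leq\sigma$ and the
$(\mu^+,\theta)$-limit model is not $\mu^+$-saturated. All other regular
cardinals are \emph{good}. The set of bad cardinals is denoted by $\B$.
\end{definition}

Corollary \ref{closed} will show that $\B$ does not depend on the choices
made, and that the good cardinals are exactly the members of $\uchi$.

\begin{definition}
Let $p=\tp(b/M)$ and let $X$ be a set.
\begin{enumerate}
\item $X$ \emph{supports} $p$ if for every $Z\subseteq M$ with
$|Z|\leq\kappa$ there is $a\in X$ with $a\equiv_Zb$.
\item $p$ is \emph{invariant} over $X$ if $b\bar c\equiv b\bar c'$ for all
tuples $\bar c\equiv_X\bar c'$ from $M$ of length at most $\kappa$.
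\end{enumerate}
\end{definition}

\begin{lemma}\label{support}
If $X$ supports $p$, then $p$ is invariant over $X$. A set $X$ supports at
most $2^{2^{|X|}}$ members of $\gaS(M)$.
\end{lemma}

\begin{proof}
Given $\bar c\equiv_X\bar c'$, choose $a\in X$ with
$a\equiv_{\bar c\bar c'}b$. Then
$b\bar c\equiv a\bar c\equiv a\bar c'\equiv b\bar c'$.

For the second assertion, the sets $\{a\in X\mid a\equiv_Zb\}$, for
$Z\subseteq M$ of size at most $\kappa$, generate a proper filter on $X$. By
tameness, the filters of two different types contain disjoint sets, so they
are different.
\end{proof}

\begin{lemma}\label{symmetry}
Let $\nu=\nu^\kappa\geq\mu$ and let $W\subseteq M$ be models with $W$
$\nu^+$-saturated. Suppose $\tp(b/M)$ is invariant over a subset $X$ of $W$
of size at most $\nu$. Then for every submodel $Z$ of $M$ of size at most
$\nu$, the type $\tp(b/Z)$ is realized in $W$.
\end{lemma}

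\begin{proof}
Let $\bar z$ enumerate $Z$. For $\xi<\nu^+$ choose $\bar z_\xi$ and then
$a_\xi$ in $W$ so that
\[
\bar z_\xi\equiv_{X\cup\{a_\zeta\mid\zeta<\xi\}}\bar z
\qquad\text{and}\qquad
a_\xi\equiv_{\bigcup_{\zeta\leq\xi}\bar z_\zeta}b.
\]
Suppose that no $a_\xi$ realizes $\tp(b/Z)$. By tameness, for each $\xi$
there is a set $s$ of at most $\kappa$ coordinates with
$a_\xi\bar z^s\not\equiv b\bar z^s$, where $\bar z^s$ is the corresponding
subtuple. As $\nu^\kappa=\nu$, a single $s$ works for $\nu^+$ many $\xi$. If
$\zeta<\xi$ are two of these, then
\[
a_\xi\bar z_\zeta^s\equiv b\bar z_\zeta^s\equiv b\bar z^s
\qquad\text{and}\qquad
a_\zeta\bar z_\xi^s\equiv a_\zeta\bar z^s\not\equiv b\bar z^s.
\]
So the tuples $a_\xi\bar z_\xi^s$ form an ordered sequence of length $\nu^+$,
contrary to the choice of $\mu$.
\end{proof}

\begin{lemma}\label{unions}
Let $\nu=\nu^\kappa\geq\mu^+$ and let $\theta$ be good. The union of an
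increasing chain $\langle Q_t\mid t<\theta\rangle$ of $\nu^+$-saturated
models is $\nu^+$-saturated.
\end{lemma}

\begin{proof}
Let $Q$ be the union and $p=\tp(b/Q)$. By Lemma \ref{symmetry} it is enough
to find $t<\theta$ and $X\subseteq Q_t$, of size at most $\mu^+$, over which
$p$ is invariant.

First let $\theta>\sigma$. Then $Q$ is $\sigma^+$-saturated, and $p$ does not
$\sigma$-split over some $M_0\in\K_\sigma$ contained in some $Q_t$. Suppose
$\bar c\equiv_{M_0}\bar c'$ are tuples from $Q$ of length at most $\kappa$.
Take a submodel $N_1$ of $Q$ of size $\sigma$ containing $M_0\bar c$. By Fact
\ref{facts}(\ref{hom}) there is $f\in\Aut(\C/M_0)$ with $f(\bar c)=\bar c'$
and $f(N_1)\subseteq Q$. Non-splitting gives $f(b)\equiv_{f(N_1)}b$, so
$b\bar c\equiv b\bar c'$. Thus $X=M_0$ works.

Now let $\theta\leq\sigma$, and suppose there are no such $t$ and $X$. We
choose $P_t\subseteq Q_t$ in $\K_{\mu^+}$ and $Z_t\subseteq Q$ of size at
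most $\kappa$ such that
\begin{enumerate}
\item $P_t$ contains $Q_t\cap\bigcup_{s<t}Z_s$, and for $t>0$ it is universal
over $\bigcup_{s<t}P_s$;
\item $\tp(b/Z_t)$ is not realized in $P_t$.
\end{enumerate}
We can find $P_t$ by stability in $\mu^+$ and the saturation of $Q_t$. We can
find $Z_t$ because, by Lemma \ref{support}, $P_t$ does not support $p$. The
model $\bigcup_{t<\theta}P_t$ is a $(\mu^+,\theta)$-limit, so it is
$\mu^+$-saturated. It contains $Z:=\bigcup_{t<\theta}Z_t$, and
$|Z|\leq\sigma$. Hence $\tp(b/Z)$ is realized in some $P_t$, contradicting
(2).
\end{proof}

\begin{corollary}\label{no chain}
Let $\theta\leq\sigma^+$ be good and let $\langle Q_t\mid t<\theta\rangle$ be
an increasing chain of rich models. Let $Z_t$, for $t<\theta$, be subsets of
its union of size at most $\kappa$. Then for every $b$ there is $t$ such that
$\tp(b/Z_t)$ is realized in $Q_t$.
\end{corollary}

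\begin{proof}
The union is rich, so it realizes $\tp(b/\bigcup_{t<\theta}Z_t)$.
\end{proof}

The next lemma will let us recognize universal extensions at the end of a
long construction.

\begin{lemma}\label{closure}
Let $H$ be a $\mu^+$-saturated model. To each $t<\mu^+$ and each
$X\in\K_\mu$ one can assign a set $\cl_t(X)$ of size $\mu$ with the following
property. Suppose $\langle G_t\mid t<\mu^+\rangle$ is increasing in $\K_\mu$
and $\cl_t(G_t)\subseteq G_{t+1}$ for all $t$. Then
$G:=\bigcup_{t<\mu^+}G_t$ and $G\cap H$ are models of size $\mu^+$, and $G$
is universal over $G\cap H$.
\end{lemma}

\begin{proof}
Fix an increasing chain $\langle H_\alpha\mid\alpha<\mu^+\rangle$ of
$\mu^+$-saturated models such that $H_0=H$ and $H_{\alpha+1}$ realizes all
types over $H_\alpha$. For every $\alpha\leq t$, put into $\cl_t(X)$
\begin{enumerate}
\item a submodel of $H_\alpha$ of size $\mu$ that is universal over some
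model in $\K_\mu$ containing $X\cap H_\alpha$;
\item for each global triple $(M_0,M_1,p)$ with
$M_1\subseteq X\cap H_\alpha$, an element of $H_{\alpha+1}$ realizing the
extension of the triple to $H_\alpha$.
\end{enumerate}
There are at most $\mu^\sigma=\mu$ triples to consider.

Let $G^\alpha:=G\cap H_\alpha$. It is the increasing union, over
$t\geq\alpha$, of the models in (1). So it is a $\mu^+$-saturated model of
size $\mu^+$. By Fact \ref{facts}(\ref{univ}) it remains to show that
$G^{\alpha+1}$ realizes every $p\in\gaS(G^\alpha)$.

Choose $M_0\subseteq M_1\subseteq G^\alpha$ in $\K_\sigma$ such that $p$ does
not $\sigma$-split over $M_0$ and $M_1$ is universal over $M_0$. Every
$N\supseteq M_1$ of size at most $\mu$ embeds into $G^\alpha$ over $M_1$.
Pulling $p$ back along the embedding gives an extension of
$(M_0,M_1,p\rest M_1)$ to $N$. By the choice of $\mu$, this triple is global.
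Its extension to $H_\alpha$ extends $p$, by Fact \ref{facts}(\ref{uq}). Since
$M_1\subseteq G_t$ for some $t\geq\alpha$, clause (2) puts a realization of
that extension into $G^{\alpha+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local Character along a Chain}\label{s:free}

We need a form of local character in which a whole model $C$, and not only a
short tuple, is independent from each member of a chain over its intersection
with that member. Since we have no tameness for types of models, we obtain it
from a stationary set argument.

\begin{theorem}\label{free}
Let $\langle N_\zeta\mid\zeta\leq\gamma\rangle$ be an increasing continuous
chain of models of size at least $\mu$, and let $b\in N_\gamma$. There is
$C\in\K_\mu$ with $b\in C\subseteq N_\gamma$ and the following property.
Whenever $\zeta<\gamma$, $X\subseteq N_\zeta$ has size at most $\mu$, and $W$
is a rich model containing $C\cap N_\zeta$, some member of $\Aut(\C/X)$ maps
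$C$ into $W$.
\end{theorem}

\begin{proof}
For $c\in N_\gamma\setminus N_0$ let $\ell(c)$ be the ordinal $\zeta$ with
$c\in N_{\zeta+1}\setminus N_\zeta$. Suppose the theorem fails. We build an
increasing continuous chain $\langle C^t\mid t<\mu^+\rangle$ of submodels of
$N_\gamma$ of size $\mu$, with $b\in C^0$.

Given $C^t$, let $\zeta_t$, $X_t$, $W_t$ witness that it does not have the
required property. Then $C^t\not\subseteq N_{\zeta_t}$, since otherwise the
identity would map $C^t$ into $W_t$. Raising $\zeta_t$ to
$\min\{\ell(c)\mid c\in C^t\setminus N_{\zeta_t}\}$ does not change
$C^t\cap N_{\zeta_t}$. So we may assume that $\zeta_t=\ell(c_t)$ for some
$c_t\in C^t$. Let $C^{t+1}$ contain $C^t\cup X_t$ and, for each
$c\in C^t\setminus N_0$, a submodel of $N_{\ell(c)}$ that includes
$C^t\cap N_{\ell(c)}$.

By Fodor's Lemma there are $s<\mu^+$, an element $c\in C^s$, and a stationary
subset $S$ of
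\[
E:=\{t<\mu^+\mid t>s\text{ is a limit ordinal}\}
\]
such that $c_t=c$ for all $t\in S$. Let $\zeta:=\ell(c)$ and
$A^t:=C^t\cap N_\zeta$. For $t\in E$ the set $A^t$ is the increasing union of
the submodels of $N_\zeta$ chosen for $c$ at the stages in $[s,t)$. Thus
$\langle A^t\mid t\in E\rangle$ is an increasing continuous chain of models.
For $t\in S$ we have $A^t\subseteq W_t$ and $X_t\subseteq A^{t+\omega}$.

Next we define increasing continuous sequences of models $V_t$ of size at
most $\tau$ and of $\K$-embeddings $h_t:A^t\to V_t$, for $t\in E$. Begin with
an identity map. Given $h_t$ and $V_t$, extend $h_t$ to $e_t\in\Aut(\C)$. If
$t\in S$, do this in such a way that
\[
(*)\qquad e_t^{-1}(V_t)\subseteq W_t.
\]
This is possible by Fact \ref{facts}(\ref{hom}) applied to $h_t^{-1}$,
because $W_t$ is rich and contains $A^t$. Put
$h_{t+\omega}:=e_t\rest A^{t+\omega}$. Let $V_{t+\omega}$ be a
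$\mu^{++}$-saturated model of size $\tau$ containing
$V_t\cup e_t(A^{t+\omega})$.

By Lemma \ref{unions}, with $\nu=\theta=\mu^+$, the model
$V:=\bigcup_{t\in E}V_t$ is $\mu^{++}$-saturated. So the $\K$-embedding
$\bigcup_{t\in E}h_t$ extends to an automorphism $h$ that maps
$\bigcup_{t<\mu^+}C^t$ into $V$. Each $h(C^t)$ has size $\mu$, and hence lies
in some $V_{t'}$. By continuity, $h(C^t)\subseteq V_t$ for a closed unbounded
set of $t$. Take such a $t$ in $S$. Then $e_t^{-1}\circ h$ is the identity on
$A^{t+\omega}\supseteq X_t$, and by $(*)$ it maps $C^t$ into $W_t$. This
contradicts the choice of $X_t$ and $W_t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Systems and Almost Disjoint Families}\label{s:systems}

This section is devoted to the following theorem.

\begin{theorem}\label{lower}
Suppose that $\K$ is stable in $\lambda\geq\lambda_0$, that $\theta$ is
regular, and that $\lambda$ is $\theta$-wide. Then $\theta$ is good.
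\end{theorem}

Fix such $\lambda$ and $\theta$. We may assume that $\theta\leq\sigma$, so
that $\mu^\theta=\mu$. Fix also a $\lambda^+$-saturated model $H$. Our goal
is to construct a $(\mu^+,\theta)$-limit model that is $\mu^+$-saturated.

\begin{definition}
A \emph{system} $\mathbf A$ consists of an increasing continuous chain
$\langle A_i\mid i\leq\theta\rangle$ in $\K_\mu$ and $\K$-embeddings
$k_i:A_{i+1}\to\C$, for $i<\theta$, such that $k_i(A_i)\subseteq H$. A system
$\mathbf A'$ \emph{extends} $\mathbf A$ if $A_i\subseteq A_i'$ and
$k_i\subseteq k_i'$ for all $i$.
\end{definition}

No compatibility is required between the maps $k_i$ for different $i$. One
should think of $k_i$ as prescribing how $A_{i+1}$ is to sit over an
extension of $A_i$, once that extension has been embedded in $H$.

A constant chain inside $H$, with identity maps, is a system. The
coordinatewise union of an increasing chain of fewer than $\mu^+$ systems is
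a system that extends each of them.

\begin{lemma}\label{enlarge}
Let $\mathbf A$ be a system and let $Y_i$, for $i<\theta$, be sets of size at
most $\mu$. Then $\mathbf A$ has an extension $\mathbf A'$ with
$Y_i\subseteq k_i'(A_{i+1}')$ for all $i<\theta$.
\end{lemma}

\begin{proof}
We define increasing continuous sequences of models $D_i\in\K_\mu$ and
$\K$-embeddings $f_i:A_i\to D_i$, starting from the identity on $A_0$. Given
$f_i$, extend $k_i\circ f_i^{-1}$ to an automorphism $e_i$ with
$e_i(D_i)\subseteq H$. Put $f_{i+1}:=e_i^{-1}\circ k_i$, which extends $f_i$.
Let $D_{i+1}$ contain $D_i\cup f_{i+1}(A_{i+1})\cup e_i^{-1}(Y_i)$.

At the end extend $f_\theta$ to an automorphism $f$. Then
$A_i':=f^{-1}(D_i)$ and $k_i':=(e_i\circ f)\rest A_{i+1}'$ are as required.
\end{proof}

The next lemma is the only place where stability in $\lambda$ and wideness
are used.

\begin{lemma}\label{realize}
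For every system $\mathbf A$ and every $q\in\gaS(A_\theta)$ there is an
extension $\mathbf A'$ of $\mathbf A$ such that $q$ is realized in
$A_\theta'$.
\end{lemma}

\begin{proof}
We spread $\mathbf A$ along a long chain, at positions that are eventually
avoided by every potential realization of $q$. We then move a realization
down to a bounded level of the system.

\smallskip\noindent\emph{Choosing the positions.}
By stability in $\lambda$ there is an increasing continuous chain
$\langle N_\zeta\mid\zeta\leq\lambda+1\rangle$ in $\K_\lambda$ with
$A_0\subseteq N_0$ and each $N_{\zeta+1}$ universal over $N_\zeta$. For every
$b\in N_{\lambda+1}$ let $C_b$ be given by Theorem \ref{free}, and put
\[
w_b:=\{\zeta<\lambda\mid C_b\cap N_{\zeta+1}\neq C_b\cap N_\zeta\}.
\]
These are $\lambda$ many sets of size at most $\mu$. By Lemma \ref{wide}(3)
there is a strictly increasing $\eta:\theta\to\lambda$ such that
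$\eta^{-1}(w_b)$ is bounded for every $b\in N_{\lambda+1}$.

\smallskip\noindent\emph{Placing the system.}
We define an increasing continuous sequence of $\K$-embeddings
$g_i:A_i\to N_{\eta(i)}$, with $g_0=\id$, and automorphisms $r_i$ such that
\[
r_i(N_{\eta(i)})\subseteq H,\qquad
g_{i+1}(A_{i+1})\subseteq N_{\eta(i)+1},\qquad
r_i\circ g_{i+1}=k_i.
\]
Given $g_i$, extend $k_i\circ g_i^{-1}$ to an automorphism $r$ with
$r(N_{\eta(i)})\subseteq H$. Then $r^{-1}\circ k_i$ extends $g_i$. By
universality, some $\pi\in\Aut(\C/N_{\eta(i)})$ maps the range of
$r^{-1}\circ k_i$ into $N_{\eta(i)+1}$. Put
$g_{i+1}:=\pi\circ r^{-1}\circ k_i$ and $r_i:=r\circ\pi^{-1}$.

Let $g$ be an automorphism extending all the $g_i$. It is enough to prove the
lemma for the type $g(q)$ and the system with models $g(A_i)$ and maps
$k_i\circ g^{-1}$. So we may assume that for all $i<\theta$,
\[
A_i\subseteq N_{\eta(i)},\qquad A_{i+1}\subseteq N_{\eta(i)+1},\qquad
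k_i\subseteq r_i,\qquad r_i(N_{\eta(i)})\subseteq H.
\]

\smallskip\noindent\emph{Moving a realization down.}
As $A_\theta\subseteq N_\lambda$, some $b\in N_{\lambda+1}$ realizes $q$. Let
$C:=C_b$, and fix $j<\theta$ such that
\[
(*)\qquad C\cap N_{\eta(i)+1}=C\cap N_{\eta(i)}
\quad\text{whenever }j\leq i<\theta.
\]
For $j<i\leq\theta$ put $\zeta_i:=\sup_{l<i}(\eta(l)+1)$. Thus
$\zeta_{i+1}=\eta(i)+1$ and $\zeta_i\leq\eta(i)$ for $i<\theta$, and
$\zeta_\theta\leq\lambda$. Choose an increasing continuous chain
$\langle X_i\mid j<i\leq\theta\rangle$ in $\K_\mu$ with
\[
A_i\cup(C\cap N_{\zeta_i})\subseteq X_i\subseteq N_{\zeta_i}.
\]
Let $W$ be a rich model of size $2^\tau$ containing $X_{j+1}$.

\begin{claim}\label{move}
Let $j<i\leq\theta$. Every $\K$-embedding $f':X_i\to\C$ with
$f'(C\cap N_{\zeta_i})\subseteq W$ extends to an automorphism $f$ with
$f(C)\subseteq W$.
\end{claim}

\begin{proof}
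Let $e$ be any automorphism extending $f'$. The model $e^{-1}(W)$ is rich and
contains $C\cap N_{\zeta_i}$. By the choice of $C$, some
$\pi\in\Aut(\C/X_i)$ maps $C$ into $e^{-1}(W)$. Take $f:=e\circ\pi$.
\end{proof}

We now define increasing continuous sequences of models $D_i$ of size
$2^\tau$ and $\K$-embeddings $f_i:X_i\to D_i$, for $j<i\leq\theta$, together
with automorphisms $e_i$, for $j<i<\theta$, such that
\begin{enumerate}
\item $D_{j+1}=W$ and $f_{j+1}=\id$;
\item $f_i(C\cap N_{\zeta_i})\subseteq W$;
\item $e_i(D_i)\subseteq H$;
\item $e_i\circ f_{i+1}=r_i\rest X_{i+1}$.
\end{enumerate}
At limit stages take unions; (2) is preserved because the chain of the
$N_\zeta$ is continuous.

Suppose $D_i$ and $f_i$ are given. By Claim \ref{move}, extend $f_i$ to an
automorphism $f$ with $f(C)\subseteq W$. The set
\[
Y:=X_i\cup(C\cap N_{\eta(i)})
\]
is contained in $X_{i+1}\cap N_{\eta(i)}$. So $r_i\circ f^{-1}$ maps $f(Y)$
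into $H$. By Fact \ref{facts}(\ref{hom}) there is an automorphism $e_i$ that
agrees with $r_i\circ f^{-1}$ on $f(Y)$ and maps $D_i$ into $H$. Put
\[
f_{i+1}:=(e_i^{-1}\circ r_i)\rest X_{i+1},
\]
and let $D_{i+1}$ contain $D_i\cup f_{i+1}(X_{i+1})$. The map $f_{i+1}$
agrees with $f$ on $Y$, so it extends $f_i$. By $(*)$ we have
$C\cap N_{\zeta_{i+1}}\subseteq Y$, and this gives (2) for $i+1$.

Apply Claim \ref{move} once more to extend $f_\theta$ to an automorphism $f$
with $f(C)\subseteq W$. Then $b\in f^{-1}(D_{j+1})$, and
$A_i\subseteq f^{-1}(D_i)$ for $j<i\leq\theta$. Choose an increasing
continuous chain $\langle A_i'\mid i\leq\theta\rangle$ in $\K_\mu$ with
$A_i'=A_i$ for $i\leq j$ and
\[
A_i\cup\{b\}\subseteq A_i'\subseteq f^{-1}(D_i)\quad\text{for }i>j.
\]
Define
\[
k_i':=\begin{cases}
k_i&\text{if }i<j,\\
r_j\rest A_{j+1}'&\text{if }i=j,\\
(e_i\circ f)\rest A_{i+1}'&\text{if }i>j.
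\end{cases}
\]
For $i\leq j$ we have $k_i\subseteq k_i'$ and
$k_i'(A_i')=k_i(A_i)\subseteq H$. For $i>j$, clause (3) gives
$k_i'(A_i')\subseteq H$, and clause (4) gives $k_i\subseteq k_i'$. So
$\mathbf A'$ is a system extending $\mathbf A$, and $b\in A_\theta'$ realizes
$q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\cl_t$ be given by Lemma \ref{closure} for $H$. We build an increasing
continuous chain of systems $\langle\mathbf A^t\mid t<\mu^+\rangle$ such that
\begin{enumerate}
\item every type over $A^t_\theta$ is realized in $A^{t+1}_\theta$;
\item $\cl_t\bigl(k_i^t(A^t_{i+1})\bigr)\subseteq k_i^{t+1}(A^{t+1}_{i+1})$
for all $i<\theta$.
\end{enumerate}
There are at most $\mu$ types over $A^t_\theta$. We treat them one at a time,
extending each to the top model of the current system, applying Lemma
\ref{realize}, and taking unions at limit steps. This gives (1). One
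application of Lemma \ref{enlarge} then gives (2).

Put $A_i:=\bigcup_{t<\mu^+}A_i^t$ and $k_i:=\bigcup_{t<\mu^+}k_i^t$. The
chain $\langle A_i\mid i\leq\theta\rangle$ is increasing and continuous. By
(1), $A_\theta$ is $\mu^+$-saturated. By (2) and Lemma \ref{closure}, the
model $G_i:=k_i(A_{i+1})$ has size $\mu^+$ and is universal over
$G_i\cap H$. Since $k_i(A_i)\subseteq G_i\cap H$, amalgamation shows that
$A_{i+1}$ is universal over $A_i$ for $1\leq i<\theta$. Thus $A_\theta$ is a
$(\mu^+,\theta)$-limit model. Such models are unique up to isomorphism, so
$\theta$ is good.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting Types}\label{s:count}

We turn to a sufficient condition for stability. In \cite{GrVa} types are
counted by listing all submodels of size $\sigma$, which requires
$\lambda^\sigma=\lambda$. We list only $\lambda$ small models, and reach the
others through chains of good length.

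\begin{definition}[Shelah \cite{Sh460}]
For regular $\theta<\lambda$, the \emph{revised power} $\lambda^{[\theta]}$
is the least size of a family of subsets of $\lambda$, each of size $\theta$,
such that every subset of $\lambda$ of size $\theta$ is covered by fewer than
$\theta$ members of the family.
\end{definition}

Clearly $\lambda^\theta=\lambda$ implies $\lambda^{[\theta]}=\lambda$.

\begin{fact}[The revised GCH theorem \cite{Sh460}]\label{rgch}
If $\nu$ is a singular strong limit cardinal and $\lambda\geq\nu$, then
$\lambda^{[\theta]}=\lambda$ for all sufficiently large regular $\theta<\nu$.
\end{fact}

\begin{theorem}\label{upper}
Let $\lambda\geq\lambda_0$, and suppose that
\begin{enumerate}
\item[(a)] $\lambda^{[\theta]}=\lambda$ for every $\theta\in\B$;
\item[(b)] if $\nu\leq\kappa$ is singular and $\cf(\nu)\in\B$, then
$\lambda^{[\theta]}=\lambda$ for all sufficiently large regular $\theta<\nu$.
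\end{enumerate}
Then $\K$ is stable in $\lambda$.
\end{theorem}

Condition (b) is vacuous when $\kappa<\aleph_\omega$. By Fact \ref{rgch} it
holds whenever all singular cardinals up to $\kappa$ are strong limits.

\begin{proof}
Let $M\in\K_\lambda$. There is a family $\PP$ of at most $\lambda$ rich
models, each of size $2^\tau$, such that
\begin{enumerate}
\item $\PP$ is directed under inclusion and covers $M$;
\item if $\theta\leq\sigma$ is regular and $\lambda^{[\theta]}=\lambda$, then
the union of any $\theta$ members of $\PP$ is covered by fewer than $\theta$
members.
\end{enumerate}
To see this, build $\PP$ as an increasing union of families $\PP_\alpha$, for
$\alpha<\sigma^+$, starting from one that covers $M$. For each $\theta$ as in
(2), fix at most $\lambda$ subsets of $\PP_\alpha$, each of size at most
$\theta$, such that every subset of size $\theta$ is covered by fewer than
$\theta$ of them. For each of these subsets, and for each pair from
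$\PP_\alpha$, put into $\PP_{\alpha+1}$ a rich model of size $2^\tau$
containing its union.

By Lemma \ref{support}, each member of $\PP$ supports at most $\lambda_0$
types over $M$. So it suffices to show that every $p=\tp(b/M)$ is supported
by a member of $\PP$. Suppose that $p$ is not.

Call a set \emph{$\nu$-covered} if it is covered by at most $\nu$ members of
$\PP$, and \emph{$(<\nu)$-covered} if it is covered by fewer than $\nu$. Let
$\rho$ be the least good cardinal above $\kappa$. Then $\rho\leq\sigma^+$.

\begin{claim}\label{reduce}
Let $\nu\leq\sigma$ be singular, and suppose $\lambda^{[\theta]}=\lambda$ for
all sufficiently large regular $\theta<\nu$. Then every $\nu$-covered set is
$(<\nu)$-covered.
\end{claim}

\begin{proof}
Fix an infinite $\nu_0<\nu$ such that $\lambda^{[\theta]}=\lambda$ for all
regular $\theta$ between $\nu_0$ and $\nu$. We show by induction on
$\nu'\in(\nu_0,\nu]$ that $\nu'$-covered sets are $\nu_0$-covered. For
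regular $\nu'$ use (2) and the induction hypothesis. For singular $\nu'$, a
$\nu'$-covered set is a union of $\cf(\nu')$ many $(<\nu')$-covered sets. By
induction it is therefore $(\nu_0+\cf(\nu'))$-covered, and the induction
hypothesis applies again.
\end{proof}

\begin{claim}\label{hull}
For $0<\nu<\rho$, every $\nu$-covered set is contained in a $\nu$-covered
rich model that does not support $p$.
\end{claim}

\begin{proof}
We use induction on $\nu$. For finite $\nu$, a single member of $\PP$ will
do. Let $\nu$ be infinite. If all $\nu$-covered sets are $(<\nu)$-covered, we
are done by induction, so assume this is not the case.

We check that $\nu\leq\kappa$ and that $\cf(\nu)$ is good. All regular
cardinals strictly between $\kappa$ and $\rho$ are bad, so they satisfy
$\lambda^{[\theta]}=\lambda$ by (a). Hence (2) and Claim \ref{reduce} rule
out $\nu>\kappa$. If $\cf(\nu)$ were bad, then (a) and (2) would apply when
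$\nu$ is regular, and (b) and Claim \ref{reduce} when $\nu$ is singular.

Write the given set as $\bigcup_{t<\cf(\nu)}Y_t$ with each $Y_t$
$(<\nu)$-covered. By induction choose $(<\nu)$-covered rich models
$Q_t\supseteq Y_t\cup\bigcup_{s<t}Q_s$ that do not support $p$. Let
$Z_t\subseteq M$ be a set of size at most $\kappa$ such that $\tp(b/Z_t)$ is
omitted in $Q_t$. The union $Q$ of the $Q_t$ is $\nu$-covered, and it is rich
by Lemma \ref{unions}. The set $Z:=\bigcup_tZ_t$ has size at most $\kappa$,
and $\tp(b/Z)$ is omitted in $Q$. So $Q$ does not support $p$.
\end{proof}

Finally, for $t<\rho$ choose $(<\rho)$-covered rich models $Q_t$ and sets
$Z_t\subseteq M$ of size at most $\kappa$ such that
$Q_t\supseteq\bigcup_{s<t}(Q_s\cup Z_s)$ and $\tp(b/Z_t)$ is omitted in
$Q_t$. Claim \ref{hull} allows this, since $\rho>\kappa$ is regular and each
$Z_s$ is $\kappa$-covered. As $\rho$ is good, this contradicts Corollary
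\ref{no chain}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Stability Spectrum Theorem}\label{s:spectrum}

We first compare our results with Theorem \ref{vasey}.

\begin{corollary}\label{closed}
Let $\lambda\geq\lambda_0$.
\begin{enumerate}
\item If $\K$ is stable in $\lambda$, then $\cf(\lambda)$ is good.
\item The converse holds if $\nu^\sigma\leq\lambda$ for all $\nu<\lambda$.
\item If $\lambda$ is a strong limit and $\cf(\lambda)$ is bad, then $\K$ is
unstable in every cardinal in the interval $[\lambda,2^\lambda)$.
\end{enumerate}
Moreover, the good cardinals are exactly the members of $\uchi$.
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{lower} and Lemma \ref{wide}(1).

For (2), let $\theta\leq\sigma$ be regular and different from
$\cf(\lambda)$. There are $\lambda$ bounded subsets of $\lambda$ of size at
most $\theta$, and every subset of size $\theta$ is a union of fewer than
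$\theta$ of them. So $\lambda^{[\theta]}=\lambda$, and Theorem \ref{upper}
applies.

For (3), let $\theta=\cf(\lambda)$. Then $\lambda^{<\theta}=\lambda$ and
$\lambda^\theta=2^\lambda$. Apply Lemma \ref{wide}(2) and Theorem
\ref{lower}.

Finally, given a regular $\theta$, take a sufficiently large strong limit
$\lambda$ of cofinality $\theta$. By (1), (2) and Theorem \ref{vasey}, both
``$\theta$ is good'' and ``$\theta\in\uchi$'' are equivalent to stability in
$\lambda$.
\end{proof}

Theorem \ref{thm A} is the combination of Theorem \ref{lower} and Corollary
\ref{closed}. For Theorem \ref{thm B} we need to know that $\B$ has no gaps
below its members that exceed $\kappa$.

\begin{lemma}\label{gaps}
If $\theta>\kappa$ is bad, then so is every regular $\theta'<\theta$.
\end{lemma}

\begin{proof}
Suppose $\theta'<\theta$ is good. Let $\lambda>\lambda_0$ be a strong limit
of cofinality $\theta$. We show that $\K$ is stable in $\lambda$, which
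contradicts Corollary \ref{closed}(1).

Every model of size $\lambda$ is contained in the union $Q$ of an increasing
chain $\langle Q_t\mid t<\theta\rangle$ of rich models of size less than
$\lambda$. Suppose that no $Q_t$ supports $\tp(b/Q)$. Choose
$Z_t\subseteq Q$ of size at most $\kappa$ such that $\tp(b/Z_t)$ is omitted
in $Q_t$. As $\theta>\kappa$ is regular, there is an increasing sequence
$\langle t_i\mid i<\theta'\rangle$ with $Z_{t_i}\subseteq Q_{t_{i+1}}$. This
contradicts Corollary \ref{no chain}. So every type over $Q$ is supported by
some $Q_t$, and Lemma \ref{support} gives $|\gaS(Q)|\leq\lambda$.
\end{proof}

\begin{theorem}[Stability spectrum]\label{spectrum}
Let $\chi$ be the least good cardinal, let $\rho$ be the least good cardinal
above $\kappa$, and let $\lambda\geq\lambda_0$. Then
\[
\lambda^{<\rho}=\lambda\quad\Longrightarrow\quad
\K\text{ is stable in }\lambda\quad\Longrightarrow\quad
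\lambda^{<\chi}=\lambda.
\]
Moreover, $\K$ is stable in $\lambda$ if and only if
$\lambda^{<\chi}=\lambda$, provided that one of the following holds:
\begin{enumerate}
\item $\kappa=\aleph_0$;
\item $\chi>\kappa$;
\item $\B$ is an initial segment of the regular cardinals, and every singular
cardinal up to $\kappa$ is a strong limit.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{gaps}, all bad cardinals are below $\rho$. So if
$\lambda^{<\rho}=\lambda$, then both hypotheses of Theorem \ref{upper} hold,
and $\K$ is stable in $\lambda$.

Suppose $\lambda^{<\chi}>\lambda$, and let $\theta$ be the least cardinal
with $\lambda^\theta>\lambda$. Then $\theta<\chi$ and
$\lambda^{<\theta}=\lambda$. Since
$\lambda^\theta\leq(\lambda^{<\theta})^{\cf(\theta)}$, the cardinal $\theta$
is regular, and hence bad. By Lemma \ref{wide}(2), $\lambda$ is
$\theta$-wide. By Theorem \ref{lower}, $\K$ is not stable in $\lambda$.

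It remains to deduce stability from $\lambda^{<\chi}=\lambda$ in the three
cases. In case (2) we have $\chi=\rho$, and we are done. In case (3) all bad
cardinals are below $\chi$, which gives hypothesis (a) of Theorem
\ref{upper}; hypothesis (b) is Fact \ref{rgch}. In case (1), Lemma
\ref{gaps} shows that $\B$ is an initial segment, and there are no singular
cardinals up to $\kappa$. So case (3) applies.
\end{proof}

Case (1) is Theorem \ref{thm B}. In particular, an $\aleph_0$-tame class that
is stable in a single $\lambda\geq\lambda_0$ with
$\lambda^{\aleph_0}>\lambda$ is stable in all cardinals from $\lambda_0$ on.
The first hypothesis of case (3) holds when types over limit models are
local; see \cite[Sections 2 and 3]{Va2}.

\begin{remark}\label{remaining}
For a general tame class, what separates Theorems \ref{lower} and
\ref{upper} is cardinal arithmetic alone. Suppose that $\lambda\geq\lambda_0$
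satisfies hypothesis (b) of Theorem \ref{upper}, and that $\lambda$ is
$\theta$-wide for each bad $\theta$ with $\lambda^{[\theta]}>\lambda$. Then
the two theorems show that $\K$ is stable in $\lambda$ if and only if
$\lambda^{[\theta]}=\lambda$ for every bad $\theta$. We do not know whether
these two assumptions on $\lambda$ can fail. By Lemma \ref{wide}(2), the
second holds at every $\theta$ with $\lambda^{<\theta}=\lambda$.
\end{remark}

It is not known whether $\B$ must be an initial segment \cite{Va2}. By
Theorem \ref{spectrum}, a positive answer would complete the description of
the eventual spectrum for all $\kappa<\aleph_\omega$. We close with a
question about the threshold. The only choice above for which we have no
explicit bound is the one in Notation \ref{mu}(2).

\begin{question}
Can $\lambda_0$ be taken below $\beth_{(2^{\kappa+\LS(\K)})^+}$?
\end{question}

\end{document}
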